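\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\veps}{\varepsilon}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title{Explosive condensation in interacting particle systems with superlinear rates in two and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
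We study the particle system with jump rates $c(k,l)=a(k)(\theta+a(l))$, $a(k)\sim k^\gamma$, and symmetric nearest-neighbour dynamics on a torus with $V=L^d$ sites, $d\geq2$, at any density above the critical one. For every $\gamma>2$ we show that the relaxation time vanishes as $V^{-\min\{\gamma-2,1\}+o(1)}$. For $\gamma>3$ the mixing time is bounded in the system size. For $\gamma\geq 5d+30$ we prove that the mixing time tends to zero: from any initial configuration, the system is asymptotically stationary at every positive time, with all excess mass on one site. For these exponents this establishes explosive condensation, the spatial form of instantaneous gelation, in every dimension $d\geq 2$.
\end{abstract}

\section{Introduction}

Clusters that grow by trading single monomers occur in models of droplets, granular layers, migration and wealth. The elementary event is
\[
\{k\}+\{l\}\ \xrightarrow{\ c(k,l)\ }\ \{k-1\}+\{l+1\}\ .
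\]
For the kernel $(kl)^\gamma$, Ben-Naim and Krapivsky \cite{BK} found from the mean-field rate equations that an infinite cluster forms in finite time if $\gamma>3/2$, and at time zero if $\gamma>2$; see \cite{Es,ES} for the mathematical theory. The rate equations were derived from particle systems on the complete graph in \cite{GJ} for at most bilinear rates, and by Koutsimpela \cite{Ko} for symmetric kernels that include all $\gamma\leq3/2$. The latter paper leaves open what the particle system does for faster growing rates, and the role of spatial structure is raised as a question in \cite{BK}.

On a lattice, empty sites have to be able to receive particles, and the natural version of the product kernel is $c(k,l)=a(k)(\theta+a(l))$ with $a(k)\sim k^\gamma$. For $\gamma>2$ and densities above a critical value, its stationary state contains a condensate. Waclaw and Evans \cite{WE} introduced this model with totally asymmetric jumps on a ring. They argued that the time needed to form the condensate tends to zero as the system grows, and called this \emph{explosive condensation}. For symmetric jumps, Chau, Connaughton and Grosskinsky \cite{CCG} predicted slow coarsening on the ring when $2<\gamma<3$, and explosive condensation for all $\gamma>2$ in higher dimensions. These works rest on heuristics and simulations, and we know of no rigorous result on the dynamics in dimension $d\geq2$. The closest rigorous work concerns the formation and motion of condensates in zero-range processes \cite{AGL,BJL,BCL} and in inclusion processes with a vanishing diffusion parameter \cite{GRV,BDG,KL}.

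We treat symmetric dynamics in every dimension $d\geq2$ and at every supercritical density. Theorem \ref{thm:rel} determines the relaxation time up to logarithms for all $\gamma>2$, and shows that it vanishes. Theorem \ref{thm:mix} proves explosive condensation for $\gamma\geq5d+30$, in total variation and uniformly over all initial configurations.

The mechanism is the one proposed in \cite{WE,CCG}: a rare large cluster moves at a rate increasing with its mass, and grows by collecting particles. The difficulty is that other clusters may alter its surroundings in an uncontrolled way. We deal with them through the entropy production bound of \cite{GPV}, and argue by contradiction. If the system stayed uncondensed, one could insert a runaway cluster into its trajectories in so many ways that a deterministic bound on a certain number of jumps would be violated.

We do not settle the whole prediction of \cite{CCG}. For $2<\gamma<5d+30$ it remains open whether the condensate forms in vanishing time.

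\section{Notation and the Relaxation Time}

\subsection{Mathematical setting}

Let $\Lambda=(\Z/L\Z)^d$ with $d\geq2$ and $V=L^d$, and write $x\sim y$ for nearest neighbours. Distances are graph distances. On the set $E_{L,N}$ of configurations $\eta\in\N_0^\Lambda$ with $N$ particles we consider the misanthrope process \cite{Co} with generator
\begin{equation}\label{gen}
(\Lcal g)(\eta)=\sum_{x\in\Lambda}\sum_{y\sim x}c(\eta_x,\eta_y)\big(g(\eta^{x\to y})-g(\eta)\big)\ ,\qquad c(k,l)=a(k)\big(\theta+a(l)\big)\ ,
\end{equation}
where $\eta^{x\to y}$ results from moving one particle from $x$ to $y$. We assume
\[
\theta>0\ ,\qquad a(0)=0\ ,\qquad a(k)>0\ \text{ for }k\geq1\ ,\qquad a(k)/k^\gamma\to1\ \text{ for some }\gamma>2\ .
\]
This covers the kernel of \cite{CCG}, where $a(k)=k^\gamma$, and that of \cite{WE}, where $a(k)=(v+k)^\gamma-v^\gamma$ and $\theta=v^\gamma$.

Let $w$ be the probability distribution on $\N_0$ with $w(k+1)a(k+1)=w(k)(\theta+a(k))$. Both sides equal $\theta w(0)\prod_{j=1}^k(1+\theta/a(j))$, which converges as $k\to\infty$. Hence
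\begin{equation}\label{w}
w(k)\asymp(1+k)^{-\gamma}\ ,\qquad w(k)w(l)c(k,l)\asymp1\quad(k\geq1,\ l\geq0)\ ,
\end{equation}
and consequently, for $K\geq0$,
\begin{equation}\label{conv}
\sum_{K\leq k\leq n-K}w(k)w(n-k)\leq C(1+K)^{1-\gamma}w(n)\ .
\end{equation}
The critical density is $\rho_c=\sum_kkw(k)<\infty$. We take the thermodynamic limit
\begin{equation}\label{thermo}
L\to\infty\ ,\qquad N/V\to\rho\ ,\qquad b:=\rho-\rho_c>0\ ,
\end{equation}
and fix $\rho_c<\rho_1<\rho_2<\rho$. Estimates are meant for large $L$. The letters $C$ and $\kappa$ denote positive constants which are independent of $L$ and may change from line to line.

With $\nu=w^{\otimes\Lambda}$ and $Z=\nu(E_{L,N})$, the process is reversible for $\pi=\nu(\,\cdot\,|E_{L,N})$. Write $F_k^L(\eta)=V^{-1}\sum_x\delta_{\eta_x,k}$ and $\|\eta\|_\infty=\max_x\eta_x$. Stationary condensation is the known fact \cite{GSS,AL} that, in $\pi$-probability,
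\begin{equation}\label{stat}
\|\eta\|_\infty/V\to b\qquad\text{and}\qquad F^L_k(\eta)\to w(k)\quad\text{for all }k\geq0\ .
\end{equation}

We write $\pi[g;A]$ for the expectation of $g\mathbf 1_A$. The Dirichlet form is a sum over bonds $e=\{x,y\}$,
\[
\Ecal(\varphi)=\sum_e\Ecal_e(\varphi)\ ,\qquad\Ecal_e(\varphi)=\pi\big[c(\eta_x,\eta_y)(\varphi(\eta^{x\to y})-\varphi(\eta))^2\big]\ .
\]
The relaxation time is $\trel=\sup_\varphi\Var_\pi(\varphi)/\Ecal(\varphi)$. The mixing time $\tmix$ is the first time at which the non-increasing function
\[
\Delta_L(t)=\max_{\eta\in E_{L,N}}\big\|\P_\eta(\eta(t)\in\cdot\,)-\pi\big\|_{TV}
\]
is at most $1/4$.

Let $f_t$ be the density of the law of $\eta(t)$ with respect to $\pi$, for any initial law. Relative entropy decreases at rate at least $4\Ecal(\sqrt{f_t})$, and $-\log\pi(\eta)\leq CV$ for all $\eta$ by \eqref{w}. Together with the standard bound of total variation by the Hellinger affinity, this gives
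\begin{equation}\label{ent}
\int_0^\infty\Ecal\big(\sqrt{f_t}\big)\,dt\leq CV\ ,\qquad\|f_t\pi-\pi\|_{TV}^2\leq\Var_\pi\big(\sqrt{f_t}\big)\ .
\end{equation}

\subsection{The relaxation time vanishes}

\begin{thm}\label{thm:rel}
Consider the process \eqref{gen} in dimension $d\geq2$ and in the limit \eqref{thermo}.
\begin{itemize}
\item[(i)] If $2<\gamma\leq3$, then $\ \kappa V^{2-\gamma}/\log V\leq\trel\leq CV^{2-\gamma}\log^4V$.
\item[(ii)] If $\gamma>3$, then $\ \kappa/V\leq\trel\leq C/V$ and $\tmix\leq C$.
\end{itemize}
\end{thm}

\section{Proof of Theorem \ref{thm:rel}}\label{sec:rel}

In this section $\varphi$ is any function with $\pi[\varphi^2]=1$. We write $\Ecal=\Ecal(\varphi)$, $\Ecal_e=\Ecal_e(\varphi)$ and
\[
\mu=\varphi^2\pi\ ,\qquad p(K)=\frac1V\sum_x\mu(\eta_x\geq K)\ ,\qquad\Dcal_\veps=\{\|\eta\|_\infty<\veps V\}\ .
\]
We put $\lambda_L=V$ if $\gamma>3$, and $\lambda_L=V^{\gamma-2}/\log^4V$ if $\gamma\leq3$.

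\subsection{Bounds on occupation numbers}

For $e=\{x,y\}$, let $\osc_e\varphi(\eta)$ be the maximum minus the minimum of $\varphi$ over the configurations in $E_{L,N}$ that agree with $\eta$ outside $e$. The first lemma is a one-dimensional resistance estimate, of the kind used for inclusion processes in \cite{BDG}. It quantifies the hopping rate $m^{\gamma-1}$ of a cluster of mass $m$ found in \cite{CCG}.

\begin{lem}\label{lem:osc}
$\pi\big[(\eta_x+\eta_y)^{\gamma-1}(\osc_e\varphi)^2\big]\leq C\Ecal_e$.
\end{lem}

\begin{proof}
Fix the configuration outside $e$, let $n=\eta_x+\eta_y\geq1$, and let $\varphi_k$ be the value of $\varphi$ when $\eta_x=k$. By Cauchy--Schwarz and \eqref{w},
\[
(\osc_e\varphi)^2\leq Cn\sum_{k=1}^nw(k)w(n-k)c(k,n-k)(\varphi_{k-1}-\varphi_k)^2\ .
\]
Multiply by $n^{\gamma-1}\sum_kw(k)w(n-k)\leq C/n$, and sum over the outside configurations with their weights.
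\end{proof}

We will twice use the following standard inequality. If $B\subset\Z^d$ is a box with side lengths in $[\ell,2\ell]$, $\ell\geq2$, and $u:B\to\mathbb R$ vanishes at some site, then
\begin{equation}\label{res}
\sum_{x\in B}u(x)^2\leq C\ell^d\log\ell\sum_{x,y\in B,\ x\sim y}(u(x)-u(y))^2\ .
\end{equation}
Indeed, join two sites by nearly straight paths through a uniform point of $B$. A bond at distance $r$ from the nearer of the two sites is used with probability $O((1+r)^{1-d})$. Since $d\geq2$, the effective resistance between them is therefore $O(\log\ell)$.

The next lemma shows that two large clusters in one box are costly. The division into boxes follows the idea of \cite{LY} for the dilute Bose gas.

\begin{lem}\label{lem:tail}
For $K\geq1$ and $2\leq\ell\leq L$,
\[
p(K)\leq C\ell^{-d}+C\ell^d\log\ell\;K^{1-\gamma}\big(\Ecal/V+p(K)\big)\ .
\]
\end{lem}

\begin{proof}
For a bond $e=\{x,y\}$, compare $\varphi(\eta)$ with its value after moving all particles from $y$ to $x$. Lemma \ref{lem:osc} and \eqref{conv} give
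\begin{equation}\label{pair}
\mu(\eta_x\geq K,\ \eta_y\geq K)\leq CK^{1-\gamma}\big(\Ecal_e+\mu(\eta_x\geq K)\big)\ .
\end{equation}
Partition $\Lambda$ into boxes with side lengths in $[\ell,2\ell]$. For such a box $B$, let $X=\{x\in B:\eta_x\geq K\}$. For non-empty $A\subset B$ define
\[
u_A(x)=\mu(X=A\cup\{x\})^{1/2}\ \text{ for }x\in B\setminus A\ ,\qquad u_A=0\ \text{ on }A\ .
\]
If $e=\{x,y\}\subset B\setminus A$, exchanging $\eta_x$ and $\eta_y$ preserves $\pi$ and maps $\{X=A\cup\{x\}\}$ onto $\{X=A\cup\{y\}\}$. By the triangle inequality in $L^2(\pi)$,
\[
(u_A(x)-u_A(y))^2\leq\pi\big[(\osc_e\varphi)^2;X=A\cup\{x\}\big]\ .
\]
The sum over all such $A$ is at most $CK^{1-\gamma}\Ecal_e$. The sets $A$ containing exactly one end of $e$ contribute twice the left side of \eqref{pair}. Applying \eqref{res} to $u_A$ and summing over $A$, we obtain
\[
\mu\big[|X|;|X|\geq2\big]\leq C\ell^d\log\ell\;K^{1-\gamma}\Big(\sum_{e\subset B}\Ecal_e+\mu[|X|]\Big)\ .
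\]
The event $|X|=1$ adds at most $1$ to $\mu[|X|]$. Summing over the boxes proves the claim.
\end{proof}

Take $\ell=\min\{L,\lceil(K\log^2K)^{1/d}\rceil\}$. For large $K$ the term $p(K)$ on the right can be absorbed. Since $\sum_{K\leq N}K^{2-\gamma}\log^3K\leq CV/\lambda_L$, we get for large $k_0$
\begin{equation}\label{tailmass}
\frac1V\sum_x\mu\big[(\eta_x-k_0)_+;\Dcal_\veps\big]\leq\sum_{k_0<K\leq\veps V}p(K)\leq C\Big(\veps+\frac1{\log k_0}+\frac{\Ecal}{\lambda_L}\Big)\ ,
\end{equation}
with $C$ independent of $k_0$ and $\veps\in(0,b)$. The mass in small clusters is controlled as follows.

\begin{lem}\label{lem:small}
For all $k_0\in\N$ and $\delta>0$ there is $\kappa>0$ such that $\Ecal\leq\kappa V$ implies
\[
\mu\Big[\Big(\frac1V\sum_x(\eta_x\wedge k_0)-\rho_1\Big)_+\Big]\leq\delta\ .
\]
\end{lem}

\begin{proof}
For a cube $B$ let $G_B=\{\sum_{x\in B}\eta_x\wedge k_0\geq\rho_1|B|\}$, and let $n_B$ be the number of particles in $B$. The left side is at most $k_0$ times the average of $\mu(G_B)$ over all translates of $B$. The average of $\mu(n_B>|B|^2)$ is at most $C/|B|$.

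Let $B$ be large and $\rho_1|B|\leq n\leq|B|^2$. By the law of large numbers applied to all sites but one, $\nu(n_B=n)\geq\frac12\min_{j\leq n}w(j)$. On the other hand, $\nu(G_B)$ is exponentially small in $|B|$. So $\nu(G_B\,|\,n_B=n)\leq1/|B|$. The Poincar\'e inequalities of the finitely many chains on $B$ with $n\leq|B|^2$ particles yield
\[
\mu(G_B,\ n_B\leq|B|^2)\leq2/|B|+C_B\sum_{e\subset B}\Ecal_e\ .
\]
Average over translates, and choose first $B$ and then $\kappa$.
\end{proof}

\subsection{Condensed configurations}

A condensate refreshes the sites it passes, like the walker in a lamplighter chain. The proof below adapts the comparison of relaxation and hitting times for such chains \cite{PR}.

\begin{lem}\label{lem:cond}
Fix $\veps\in(0,b)$ and $C_0>0$. Uniformly over $\varphi$ with $\Ecal\leq C_0\lambda_L$,
\[
\Var_\pi(\varphi)\leq2\mu(\Dcal_\veps)+o(1)\ .
\]
\end{lem}

\begin{proof}
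Let $\sigma$ have law $\nu$. Put $m_x=N-\sum_{y\neq x}\sigma_y$, and let $\sigma^x$ be $\sigma$ with the value at $x$ replaced by $m_x$. Let $\psi_x=\psi(m_x/V)$, where $\psi$ is $0$ below $\veps/2$, $1$ above $\veps$, and linear in between. Define
\[
F_x=\psi_x\,\varphi(\sigma^x)\ ,
\]
with $F_x=0$ if $\psi_x=0$. This function does not depend on $\sigma_x$. By \eqref{w}, on $\{\eta_x\geq\veps V/2\}$ the measure $\pi$ is comparable to $V^{-\gamma}Z^{-1}$ times the law of $\sigma^x$.

Let $e=\{x,y\}$ and suppose $\sigma_y\geq\sigma_x$, the other case being symmetric. Then $m_y-m_x=\sigma_y-\sigma_x\geq0$, and
\[
|F_x-F_y|\leq\psi_x\osc_e\varphi(\sigma^x)+C\min\{\sigma_y/V,1\}\,|\varphi(\sigma^y)|\,\mathbf 1\{m_y\geq\veps V/2\}\ .
\]
The variable $\sigma_y$ is independent of $\sigma^y$ and has a finite moment of order $r=\min\{2,\gamma/2\}>1$. Moreover, $\sum_y\mu(\eta_y\geq\veps V/2)\leq C$. With Lemma \ref{lem:osc} we find
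\[
V^{-\gamma}Z^{-1}\sum_{x\sim y}\nu\big[(F_x-F_y)^2\big]\leq C\big(V^{1-\gamma}\Ecal+V^{-r}\big)\ .
\]

Put $\bar\varphi=\nu[F_0]$. Take an orthonormal basis of $L^2(w)$ containing the constant $1$, and let $g$ be an element of the corresponding product basis of $L^2(\nu)$. The function $x\mapsto\nu[(F_x-\bar\varphi)g]$ vanishes at $0$ if $g=1$, and otherwise at any site where $g$ has a non-constant factor. We apply \eqref{res} to it with $\ell=L$ and sum over $g$. This gives
\[
\pi\big[(\varphi-\bar\varphi)^2;\Dcal_\veps^c\big]\leq CV^{-\gamma}Z^{-1}\sum_x\nu\big[(F_x-\bar\varphi)^2\big]\leq C\log V\,\big(V^{2-\gamma}\Ecal+V^{1-r}\big)=o(1)\ .
\]
By \eqref{stat}, $\pi(\Dcal_\veps)\to0$. Hence $\bar\varphi$ is bounded, and $\pi[(\varphi-\bar\varphi)^2;\Dcal_\veps]\leq2\mu(\Dcal_\veps)+o(1)$.
\end{proof}

\subsection{Conclusion}

\paragraph{Upper bounds.}
For every configuration,
\[
\frac NV-\rho_1\leq\Big(\frac1V\sum_x(\eta_x\wedge k_0)-\rho_1\Big)_++\frac1V\sum_x(\eta_x-k_0)_+\ .
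\]
Integrate over $\Dcal_\veps$ and use \eqref{tailmass} and Lemma \ref{lem:small}. If we choose $\veps$ small, $k_0$ large and then $\kappa$ small, $\Ecal\leq\kappa\lambda_L$ implies $\mu(\Dcal_\veps)\leq1/40$. By Lemma \ref{lem:cond} it then implies $\Var_\pi(\varphi)\leq1/16$.

A centred $\varphi$ has variance $1$, so $\trel\leq C/\lambda_L$. If $\gamma>3$, then by \eqref{ent} there is, for every initial configuration, a time $t\leq C$ with $\Ecal(\sqrt{f_t})\leq\kappa V$. Hence $\tmix\leq C$.

\paragraph{Lower bounds.}
The indicator of a single configuration with bounded occupation numbers shows that $\trel\geq\kappa/V$.

For $\gamma\leq3$ take $g(\eta)=\sum_x\eta_x(\eta_x+\sum_{y\sim x}\eta_y)$. A jump across $\{x,y\}$ preserves $(\eta_x+\eta_y)^2$, so it changes $g$ by at most twice the mass on the other neighbours $z$ of $x$ and $y$. By \eqref{w},
\[
Z\,\pi\big[c(\eta_x,\eta_y)\eta_z^2\big]\leq CN\sum_{k\leq N}k^2w(k)\ ,\qquad\text{so that}\qquad Z\,\Ecal(g)\leq CV^{5-\gamma}\log V\ .
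\]
By \eqref{stat}, $g\geq0.8\,b^2V^2$ with $\pi$-probability tending to one. Now consider the configurations in which two non-adjacent sites hold between $0.4\,bV$ and $0.6\,bV$ particles, and all others at most $V/\log V$. On them $g\leq0.75\,b^2V^2$. By the law of large numbers their $\nu$-measure is at least $\kappa V^2\cdot V\cdot V^{-2\gamma}$. Thus $Z\Var_\pi(g)\geq\kappa V^{7-2\gamma}$, which completes the proof. \qed

\section{Discussion: The role of the dimension}

The two exponents in Theorem \ref{thm:rel} have a simple meaning. The condensate hops at rate of order $V^{\gamma-1}$ and needs about $V$ steps to reach a given site, which takes time $V^{2-\gamma}$. A configuration without large clusters is left after a time of order $1/V$.

The assumption $d\geq2$ cannot be dropped. On the ring, $Z\geq\kappa L^{1-\gamma}$ by the law of large numbers, so $\pi[c(\eta_x,\eta_y)]\leq CN/Z\leq CL^\gamma$. The function $\sum_x\eta_x\cos(2\pi x/L)$ therefore has Dirichlet form $O(L^{\gamma-1})$. Its variance is of order $L^2$, by exchangeability and \eqref{stat}. Hence $\trel\geq\kappa L^{3-\gamma}$. For $2<\gamma<3$ the relaxation time thus diverges when $d=1$ and vanishes when $d\geq2$, in agreement with the picture of \cite{CCG}.

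A vanishing relaxation time does not by itself imply explosive condensation. A homogeneous initial state has relative entropy of order $V$, so even $\trel\asymp1/V$ gives only a bounded mixing time. To go further we have to follow the growth of a single cluster.

\section{Explosive condensation}

\subsection{Notation and main result}

For $0<u<b$, let $T_u$ be the first time at which $\|\eta(t)\|_\infty\geq uV$.

\begin{thm}\label{thm:mix}
Consider the process \eqref{gen} with $d\geq2$ and $\gamma\geq5d+30$, in the limit \eqref{thermo}. Then
\[
\Delta_L(t)\to0\qquad\text{for every }t>0\ .
\]
In particular, $\tmix\to0$.
\end{thm}

With \eqref{stat} and the Markov property we obtain a law of large numbers in which the mass $b$ leaves the finite clusters at time zero.

\begin{cor}
Under the conditions of Theorem \ref{thm:mix}, for arbitrary initial conditions and every $t>0$,
\[
\|\eta(t)\|_\infty/V\to\rho-\rho_c\qquad\text{and}\qquad F_k^L(\eta(t))\to w(k)\quad\text{for all }k\geq0
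\]
in probability. Moreover, $\max_\eta\E_\eta[T_u]\to0$ for every $u\in(0,b)$.
\end{cor}

\subsection{Proof of Theorem \ref{thm:mix}}

\subsubsection{Reduction}

Fix $t_0>0$ and any sequence of initial configurations. From now on constants may depend on $t_0$. Note that $\gamma\geq40$. Let $t$ be uniform on $[t_0/2,t_0]$ and independent of the process, and put $\xi=\eta(t)$.

\begin{prop}\label{prop:main}
For every $\delta>0$ there is $\veps\in(0,b)$ such that $\limsup_L\P(\xi\in\Dcal_\veps)\leq\delta$.
\end{prop}

This implies the theorem. By Markov's inequality and \eqref{ent}, there is a deterministic time $s\leq t_0$ with $\P(\eta(s)\in\Dcal_\veps)\leq3\delta$ and $\Ecal(\sqrt{f_s})\leq CV$. Lemma \ref{lem:cond} and \eqref{ent} then give $\|f_{t_0}\pi-\pi\|_{TV}^2\leq6\delta+o(1)$.

To prove Proposition \ref{prop:main} we may shift the initial configuration by a uniform random vector, so that the law of the process is translation invariant. We use the notation of Section \ref{sec:rel} with
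\[
\varphi=\Big(\frac1{t_0}\int_0^{t_0}f_s\,ds\Big)^{1/2}\ .
\]
By convexity and \eqref{ent}, $\Ecal_e\leq C$ for every bond. For $0\leq s\leq t_0/2$ the law of $\eta(t-s)$ is at most $2\mu$. Lemma \ref{lem:tail} with $\ell=\min\{L,\lceil K^{(\gamma/2-1)/d}\rceil\}$ gives
\begin{equation}\label{tail}
\mu(\eta_x\geq K)\leq CK^{1-\gamma/2}+C/V\ .
\end{equation}
Given $\delta$, we can therefore choose $\veps\in(0,b)$ and an integer $k_0\geq\rho$ such that
\[
\E\big[(\xi_0-k_0)_+;\xi\in\Dcal_\veps\big]\leq\delta(\rho-\rho_2)/2\ .
\]

Suppose that $\P(\xi\in\Dcal_\veps)\geq\delta$ along a subsequence, to which we restrict from now on. Since $\E[\xi_0\,|\,\xi\in\Dcal_\veps]=N/V$, it follows that
\begin{equation}\label{super}
\E\big[(\xi_0\wedge k_0)-\rho_2\,;\ \xi\in\Dcal_\veps\big]\geq\delta(\rho-\rho_2)/3\ .
\end{equation}
We will derive a contradiction. Put
\[
n_0=\lfloor(\log V)^{2/5}\rfloor\ ,\qquad n_*=\lfloor\exp((\log V)^{9/10})\rfloor\ ,\qquad\tau_M=M^{3-\gamma}\ .
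\]
A \emph{scale} is a number $M=2^jn_0\leq n_*$ with $j\in\N_0$.

\subsubsection{Mass along a random walk}

Let $(W_i)_{i\geq0}$ be a simple random walk on $\Z^d$ started at $0$ and independent of everything else. Let
\[
S_n=\{x:\ x\sim W_i\text{ for some }i\leq n\}\ .
\]
For $n\geq1$ this connected set contains $W_0,\dots,W_n$. We extend $\xi$ periodically. For $n\leq n_*^3=V^{o(1)}$ we also regard $S_n$ as a subset of $\Lambda$.

\begin{lem}\label{lem:walk}
With probability bounded away from zero,
\begin{equation}\label{G1}
|S_n|\geq\frac n{\log^2n}\qquad\text{and}\qquad\sum_{x\in S_n}\xi_x\wedge k_0\geq\rho_1|S_n|\qquad\text{for all }n\geq n_0\ .
\end{equation}
\end{lem}

\begin{proof}
Let $h(x)=(\xi_x\wedge k_0)-\rho_2$, and let $\bar h(x)$ be the average of $h$ over the neighbours of $x$. The sequence $\bar h(W_i)\mathbf 1\{\xi\in\Dcal_\veps\}$ is stationary and bounded by $k_0$, and its mean is bounded below by \eqref{super}. By the maximal ergodic theorem, its first term has non-positive integral over the event that some partial sum is negative. Hence, with probability at least $\delta(\rho-\rho_2)/(3k_0)$,
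\begin{equation}\label{partial}
\sum_{i\leq n}\bar h(W_i)\geq0\qquad\text{for all }n\ .
\end{equation}

To pass to sums over $S_n$, condition on $\xi$ and put $s=\lfloor n/\log^6n\rfloor$. For a unit vector $v$, let $I_{i,v}$ indicate that $W_i+v$ is adjacent to none of $W_{i+1},\dots,W_{i+s}$. This variable is independent of $W_0,\dots,W_i$, and by symmetry its mean $q_s/(2d)$ does not depend on $v$. Let
\[
U(h)=\sum_{i\leq n}\sum_vI_{i,v}\,h(W_i+v)\ .
\]
Split the sum according to $i$ modulo $s$ and apply Azuma's inequality to each part. Outside an event of probability at most $n^{-2}$,
\begin{equation}\label{azuma}
U(h)=q_s\sum_{i\leq n}\bar h(W_i)+O\Big(\frac n{\log^2n}\Big)\ ,\qquad U(1)=nq_s+O\Big(\frac n{\log^2n}\Big)\ .
\end{equation}
The sum $U$ counts only sites of $S_n$, and misses at most $2ds$ of them. Therefore
\begin{equation}\label{overcount}
\Big|U(h)-\sum_{x\in S_n}h(x)\Big|\leq k_0\big(U(1)-|S_n|+4ds\big)\ .
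\end{equation}

We claim that almost surely, for large $n$,
\[
|S_n|\geq\kappa n/\log n\qquad\text{and}\qquad|S_n|\geq(1-o(1))nq_s\ .
\]
The sequence $q_j$ is non-increasing, and $\E|S_s|=\sum_{j\leq s}q_j\geq sq_s$. For $d\geq3$ the subadditive ergodic theorem gives $|S_n|/n\to\lim_jq_j$, which is positive by transience. For $d=2$ the range $R_n\subset S_n$ satisfies $|R_n|\sim\E|R_n|\sim\mathrm{const}\cdot n/\log n$ almost surely \cite{DE,JP}. By recurrence, a given neighbour of the current position is visited within $\sqrt n$ steps with probability tending to one, so $\E|S_n|\sim\E|R_n|$. This proves the claim in both cases.

Thus, outside an event of vanishing probability, the errors in \eqref{azuma} and \eqref{overcount} are $o(|S_n|)$ uniformly in $n\geq n_0$. Then \eqref{partial} implies \eqref{G1}.
\end{proof}

\subsubsection{Quiet regions}

Fix a path $W$ satisfying the first inequality in \eqref{G1}, and a scale $M$. Put
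\[
k=\lfloor M^{1/5}\rfloor\ ,\qquad S=S_{n_0^3}\ ,\qquad s=|S|\ .
\]
Let $T\supset S$ be the set of sites within distance $3$ of $\{W_i:i\leq M^3\}$. Let $j(x)$ be the distance from $x$ to $T$, and $J=\lceil\log_2N\rceil$. Then
\[
(\log V)^{11/10}\leq s\leq|T|\leq CM^3\ ,\qquad J\leq CM^{5/2}\ .
\]
Define
\[
H=\Big\{\sum_{x\in S}\eta_x\wedge k_0\geq\rho_1s\Big\}\ ,\qquad G=H\cap\{\eta_x\leq k\text{ for all }x\in S\}\ .
\]
A large cluster near $S$ would quickly destroy the atypical event $G$ and produce entropy. This limits the activity of such clusters.

\begin{lem}\label{lem:sweep}
If $j(y)\leq J+1$, then $\mu[\eta_y^{\gamma-1};\ \eta_y>k,\ G]\leq CM^{18}$.
\end{lem}

\begin{proof}
We may assume $y\notin S$. All sites of $S$ are within distance $D\leq CM^3$ of $y$. For $z\in S$, let $\eta^{z,i}$ be the configuration obtained by exchanging particles between $y$ and $z$ until $z$ holds $i$ of them. We first show that
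\begin{equation}\label{exch}
\sum_iw(i)\,\pi\big[\eta_y^{\gamma-1}(\varphi(\eta^{z,i})-\varphi(\eta))^2;\ \eta_y\geq\max\{2i,\eta_z\}\big]\leq CD^2\ .
\end{equation}
Move the content of $y$ along a shortest path to a neighbour of $z$, by swapping the occupation numbers at the ends of successive bonds. Applied to $\eta$ and to $\eta^{z,i}$, these swaps lead to two configurations which differ on a single bond. So $|\varphi(\eta^{z,i})-\varphi(\eta)|$ is bounded by a sum of at most $2D$ oscillations, each on a bond carrying at least $\eta_y/2$ particles. Swaps preserve $\pi$. Under the stated restriction, $\eta_y^{z,i}\asymp\eta_y$ and $\pi(\eta)w(i)\asymp\pi(\eta^{z,i})w(\eta_z)$. Cauchy--Schwarz, Lemma \ref{lem:osc} and $\Ecal_e\leq C$ now give \eqref{exch}.

Let $\zeta$ have the law $\lambda$ of $w^{\otimes S}$ conditioned on $\max_z\zeta_z\leq k/2$ and $\sum_z\zeta_z\leq\rho_1s$. The conditioning event has probability at least $1/2$, since $s\to\infty$ and $sk^{1-\gamma}\to0$. For $\eta\in G$ with $\eta_y>k$, replace $\eta_z$ by $\zeta_z$ one site at a time, using $y$ as a reservoir. Call the result $\eta^\zeta$. Since $\sum_{z\in S}(\eta_z-\zeta_z)\geq0$, some cyclic rotation of a fixed enumeration of $S$ makes all partial sums non-negative. In this order the reservoir stays in $[\eta_y,2s\eta_y]$, and every replacement satisfies the restriction in \eqref{exch}.

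Give $(\eta,\zeta)$ the weight $\eta_y^{\gamma-1}\pi(\eta)\lambda(\zeta)$. Fix the rotation and the number of the replacement. Consider all pairs for which this replacement starts from a given configuration $\sigma$ and writes a given value $i$. The free variables are the values of $\eta$ already overwritten and the values of $\zeta$ still to come, and their $w$-weights sum to at most one. Since $w(m)m^{\gamma-1}\asymp1/m$, these pairs have total weight at most $Cs\,\sigma_y^{\gamma-1}\pi(\sigma)w(i)$. There are $s$ rotations and $s$ replacements, and Cauchy--Schwarz costs another factor $s$. So by \eqref{exch} the weighted sum of $(\varphi(\eta^\zeta)-\varphi(\eta))^2$ is at most $Cs^4D^2\leq CM^{18}$.

Similarly, the pairs with $\eta^\zeta=\sigma$ have total weight at most $CN^\gamma\nu(H)\pi(\sigma)$. By Hoeffding's inequality $\nu(H)\leq e^{-\kappa s}$, so the weighted sum of $\varphi(\eta^\zeta)^2$ is $o(1)$. The lemma follows.
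\end{proof}

Let $Q_M$ be the event that no jump involves a site of $T$ during $[t-\tau_M,t]$, and that $\xi_x\leq k$ for all $x\in T$.

\begin{lem}\label{lem:quiet}
$\P(\xi\in H,\ Q_M^c)\leq CM^{-1/2}$, uniformly in the path and the scale.
\end{lem}

\begin{proof}
Put $t'=t-\tau_M$. On $Q_M$ the events $\xi\in H$ and $\eta(t')\in H$ coincide, and the laws of $t$ and $t'$ are within $C\tau_M$ in total variation. It therefore suffices to bound $\P(\eta(t')\in H,\ Q_M^c)$. Consider
\[
F(\eta)=\frac1k\sum_{x:\,j(x)\leq J}2^{-j(x)}(\eta_x-k)_+\ .
\]
If $F\leq1$, then $\eta_x\leq2^{j(x)+1}k$ for all $x\in\Lambda$. From \eqref{gen},
\[
\Lcal(\eta_x-k)_+\leq(\theta+a(k))\sum_{y\sim x}a(\eta_y)\ .
\]
Hence, on $\{F\leq1\}$, jumps involving $T$ have total rate at most $C|T|k^{2\gamma}$, and
\[
\Lcal F\leq Ck^\gamma\sum_{y:\,j(y)\leq J+1}\eta_y^{\gamma-1}\ .
\]
By \eqref{tail}, and since $\sum_x2^{-j(x)}\leq C|T|$,
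\[
\P\Big(\max_{x\in T}\eta_x(t')>k\Big)+\E\big[F(\eta(t'))\wedge1\big]\leq C|T|k^{1-\gamma/2}+C|T|J^d/V\leq CM^{-4/5}\ .
\]

Start at time $t'$ from a configuration in $H$ that is bounded by $k$ on $T$. Stop when $F\geq1$ or when a jump involves $T$. Until then the process stays in $G$. By optional stopping and Lemma \ref{lem:sweep}, the overall probability of stopping by time $t$ is at most
\[
CM^{-4/5}+C\tau_M|T|J^d\big(k^{2\gamma}+k^\gamma M^{18}\big)\ .
\]
The last two terms have orders $M^{6+5d/2-3\gamma/5}$ and $M^{24+5d/2-4\gamma/5}$. Both are at most $M^{-1}$ for $\gamma\geq5d+30$.
\end{proof}

Call a site \emph{quiet} if no jump involves it during $[t-\tau_{n_0},t]$. Let $\Gcal$ be the event that
\begin{itemize}
\item \eqref{G1} holds,
\item $Q_M$ holds for all scales $M$, and
\item $\{W_i:i\leq n_*\}\setminus S_{n_0}$ contains at least $n_*^{1/2}$ quiet sites.
\end{itemize}
We claim that
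\begin{equation}\label{good}
\liminf_L\P(\Gcal)>0\ .
\end{equation}
For the first two conditions this follows from Lemmas \ref{lem:walk} and \ref{lem:quiet}. They imply that the origin is quiet. The set $\mathcal I=\{i:W_i\text{ is quiet}\}$ is stationary. At most $r$ indices $i\in\mathcal I\cap[0,n)$ can satisfy $|\mathcal I\cap[i,i+n]|\leq r$, so
\[
\P\big(0\in\mathcal I,\ |\mathcal I\cap[0,n_*]|\leq n_*^{3/4}\big)\leq n_*^{-1/4}\ .
\]
Each visit to a site is the last one up to time $n_*$ with conditional probability at least $\kappa/\log n_*$. Hence, with probability tending to one, no site is visited more than $n_*^{1/8}$ times. This proves \eqref{good}.

\subsubsection{Growth of a cluster}

Given $\xi$ and $W_0,\dots,W_{n_0}$, we define an auxiliary \emph{cluster process}. It starts from $\xi$ with all particles of $S_{n_0}$ moved to $W_{n_0}$, and runs in steps $n=n_0,\dots,n_*$.

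In step $n$ the \emph{centre} is $x=W_n$. The centre and its neighbours form the \emph{core}, whose mass is denoted by $m_n$. The only jumps are
\[
x\to y\ \text{ at rate }a(\eta_x)(\theta+a(\eta_y))\ ,\qquad y\to x\ \text{ at rate }a(\eta_x)a(\eta_y)\ ,\qquad y\sim x\ .
\]
These rates do not exceed those of \eqref{gen}. The step ends when $\eta_x$ has dropped to $\lfloor n^{1/3}\rfloor$. The next centre $W_{n+1}$ is then the most occupied neighbour, with ties broken uniformly. The other neighbours $z$ leave the core, and their occupation numbers $D_{n,z}$ are called \emph{deposits}. We will identify the centres with the random walk by a change of measure.

Step $n$ is \emph{regular} if at its start $m_n\geq n/\log^3n$, and all sites within distance $3$ of $W_0,\dots,W_n$, other than $W_{n-1}$ and $W_n$, hold at most $n^{1/4}$ particles. The site $W_{n-1}$ holds at most $n^{1/3}$ by construction. The process is stopped at the start of the first step which is not regular. We write $q=\gamma/2$ and $\alpha=\sum_{y\sim x}a(\eta_y)$.

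\begin{lem}\label{lem:step}
Conditionally on the past, a regular step $n$ with centre $x$ and initial configuration $\eta$ has the following properties, where $y\neq z$ are neighbours of $x$.
\begin{itemize}
\item[(a)] $\E\sum_zD_{n,z}^q\leq C+n^{-3/5}\sum_{z\sim x,\,z\neq W_{n-1}}\eta_z^q$.
\item[(b)] $|\P(W_{n+1}=y)-\frac1{2d}|\leq n^{-3/5}$.
\item[(c)] $\E[D_{n,z}\wedge n^{1/4}\,|\,W_{n+1}=y]\leq\rho_c+Cn^{-1/3}$.
\item[(d)] The time integral of $\alpha$ over the step has mean at most $Cn^{(2-\gamma)/3}$. The duration of the step has mean at most $Cm_n^{1-\gamma}$.
\end{itemize}
\end{lem}

\begin{proof}
Measure time by the integral of $a(\eta_x)$. The occupation numbers $Y_y$ of the neighbours are then independent birth-death chains with generator
\[
\Acal g(k)=(\theta+a(k))\big(g(k+1)-g(k)\big)+a(k)\big(g(k-1)-g(k)\big)\ ,
\]
which is reversible for $w$. They are stopped at the time $\sigma$ when their sum reaches $m=m_n-\lfloor n^{1/3}\rfloor$. Each has drift $\theta$, so $\E\sigma\leq m/(2d\theta)$, with equality if all start at $0$. A function $\chi$ with
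\[
\chi(k+1)-\chi(k)=-\frac{\sum_{j>k}w(j)(j-\rho_c)}{w(k)(\theta+a(k))}
\]
is bounded by \eqref{w}, and solves $\Acal\chi(k)=k-\rho_c$. Thus
\begin{equation}\label{chi}
\E\int_0^\sigma Y_y\,ds=\rho_c\,\E\sigma+O(1)\ .
\end{equation}

(a) Put $\beta=\gamma-2$ and, for $u,v>0$,
\[
R=u^{-\beta}+v^{-\beta}\ ,\qquad\Psi(u,v)=uvR^{-1/2}\asymp\max\{u,v\}\min\{u,v\}^q\ .
\]
Set $\Psi=0$ if $uv=0$. Differentiation gives
\[
v^\gamma\partial_v^2\Psi=\frac{\beta\Psi}{2R}\Big(1-\beta+\frac{3\beta}2\,\frac{v^{-\beta}}R\Big)\ ,\qquad u^\gamma\partial_u^2\Psi+v^\gamma\partial_v^2\Psi=\frac{\beta\Psi}{2R}\Big(2-\frac\beta2\Big)<0\ .
\]
Let $\Acal_u$ and $\Acal_v$ denote $\Acal$ acting on the two variables. As $\min\{u,v\}\to\infty$, the expression $(\Acal_u+\Acal_v)\Psi$ differs from the last one by $o(\Psi/R)$, so it is eventually negative. When $\min\{u,v\}$ is bounded, it is $O(1+u+v)$. Hence
\[
(\Acal_u+\Acal_v)\Psi\leq C(1+u+v)\qquad\text{on }\N_0^2\ .
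\]
With \eqref{chi} and regularity we obtain
\[
\E\sum_{y\neq z}\Psi(Y_y(\sigma),Y_z(\sigma))\leq Cm+Cn^{1/3}\sum_{z\sim x,\,z\neq W_{n-1}}\eta_z^q\ .
\]
At time $\sigma$ the largest chain is at least $m/(2d)$, so the left side is at least $\kappa m\,\E\sum_zD_{n,z}^q$.

(b) From any state, the mean time for one chain to reach $0$ is at most
\[
\sum_{k\geq0}\frac{\sum_{j>k}w(j)}{w(k)(\theta+a(k))}<\infty\ .
\]
So the chain is uniformly ergodic, and the first time $\sigma_0$ at which all $2d$ chains are at $0$ has uniformly bounded mean. Optional stopping for their sum gives
\[
\P(\sigma<\sigma_0)\leq Cn^{1/3}/m\leq n^{-3/5}\ .
\]
After $\sigma_0$ the neighbours are exchangeable.

(c) First let all chains start at $0$. By \eqref{chi},
\[
\E[Y_y(\sigma)Y_z(\sigma)]=\theta\,\E\int_0^\sigma(Y_y+Y_z)\,ds=\rho_cm/d+O(1)\ .
\]
On $\{W_{n+1}=y\}$ the value $Y_y(\sigma)$ equals $m$ minus the sum of the deposits. By symmetry and the bound in (a), the left side is therefore at least $2m\,\E[D_{n,z};W_{n+1}=y]-C$. Thus
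\[
\E[D_{n,z};W_{n+1}=y]\leq\rho_c/(2d)+C/m\ .
\]
For a general start, the event $\sigma<\sigma_0$ contributes at most $n^{1/4-3/5}$ to the truncated expectation. Now use (b).

(d) The centre gains a particle at rate $a(\eta_x)\alpha$ and loses one at a larger rate. The decreasing convex function $\eta_x^{2-\gamma}$ therefore has drift at least $\kappa\alpha$, which gives the first bound. The time spent with $\eta_x\geq m_n/2$ is at most $C\sigma m_n^{-\gamma}$. At all other times $\alpha\geq\kappa m_n^\gamma$. This gives the second bound.
\end{proof}

Let $\widetilde\P$ be the law under which each new centre is chosen uniformly among the neighbours, and the step is then sampled conditionally on this choice. Under $\widetilde\P$ we can take the centres to be the independent random walk $W$ used above. By (b), the density of the original law of the cluster process with respect to $\widetilde\P$ has mean one and variance at most
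\[
\prod_{n\geq n_0}\big(1+Cn^{-6/5}\big)-1=o(1)\ .
\]
In particular, it is at least $1/2$ with $\widetilde\P$-probability tending to one.

During step $n$, define the \emph{neglected rate} as the total rate under \eqref{gen} of the jumps involving $S_n$, minus the total jump rate of the cluster process.

\begin{prop}\label{prop:growth}
Under $\widetilde\P$, condition on any outcome in $\Gcal$ of the time $t$, the particle system and the walk. Uniformly in this outcome, the following hold with probability $1-o(1)$:
\begin{itemize}
\item all steps up to $n_*$ are regular;
\item for each scale $M$, the steps $n\geq M$ take total time at most $\tau_M/2$;
\item the time integral of the neglected rate is at most $1$.
\end{itemize}
\end{prop}

\begin{proof}
Given the whole walk, each step is conditioned only on its own direction. So (c) applies as stated, and by (b) the bounds (a) and (d) hold up to a constant factor. All sums below run over the steps that are carried out.

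\emph{Deposits.} Each value $\eta_z$ on the right side of (a) is zero, a value of $\xi$ bounded by $n^{1/5}$, or an earlier deposit. Each deposit occurs there at most once, so the deposits can be absorbed into the left side after summation. This gives
\[
\widetilde\E\sum_{n<2M}\sum_zD_{n,z}^q\leq CM+CM^{(q+2)/5}\ .
\]
Since $q\geq20$, the probability that a deposit with $M\leq n<2M$ exceeds $M^{1/4}$ is at most $CM^{-3/5}$.

\emph{Mass.} At the start of step $n$, each site of $S_n$ outside the core holds its most recent deposit, or is empty if it has had none. Hence $m_n$ equals $\sum_{x\in S_n}\xi_x$ minus the sum of at most $|S_n|$ deposits. Which deposits these are is determined by the walk. By (c) and Azuma's inequality, the sum of their truncations is at most
\[
(\rho_c+o(1))|S_n|+n^{4/5}\ ,
\]
except with probability $\exp(-\kappa n^{1/10})$. If the truncations have no effect, \eqref{G1} then gives $m_n\geq\kappa|S_n|\geq n/\log^3n$. Summing the exceptional probabilities, we see by induction on $n$ that all steps are regular with probability $1-o(1)$.

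\emph{Time.} By (d), the steps $n\geq M$ have mean total duration at most $CM^{2-\gamma}\log^{3\gamma}M$. Apply Markov's inequality and sum over the scales.

\emph{Neglected rate.} In step $n$, bonds touching the core contribute at most $Cn^{\gamma/4}(1+\alpha)$, and the remaining bonds at most $Cn^{1+\gamma/2}$. By (d), the integral has mean at most
\[
C\sum_{n\geq n_0}\big(n^{2/3-\gamma/12}+n^{2-\gamma/2}\log^{3\gamma}n\big)=o(1)\ .\qedhere
\]
\end{proof}

\subsubsection{Counting jumps}

Call a jump at time $u\geq\tau_{n_0}$ \emph{waking} if one of its two sites has not been involved in a jump during $[u-\tau_{n_0},u)$. The number $\mathcal N$ of waking jumps up to time $t_0$ satisfies the deterministic bound
\begin{equation}\label{count}
\mathcal N\leq V(1+t_0/\tau_{n_0})\leq V(\log V)^\gamma\ .
\end{equation}
We show that $\E\mathcal N$ is much larger.

\paragraph{Admissible histories.}
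Write $\omega$ for the trajectory of the particle system on $[0,t]$. A \emph{history} is an initial piece of the cluster process which ends with a jump. We shift it in time so that this jump occurs at $t$. It is \emph{admissible} for $(t,\omega)$ if:
\begin{itemize}
\item[(A1)] its steps are regular, and the neglected rate has integral at most $1$;
\item[(A2)] for each scale $M$, its steps $n\geq M$ lie in $[t-\tau_M/2,t]$;
\item[(A3)] for each scale $M$, the sites within distance $3$ of those $W_n$, $0\leq n<2M$, that it has reached satisfy $\xi_x\leq M^{1/5}$ and are not involved in a jump of $\omega$ during $[t-\tau_M,t]$;
\item[(A4)] its last jump is its first one to involve some quiet site outside $S_{n_0}$.
\end{itemize}
Suppose that $\Gcal$ and the conclusions of Proposition \ref{prop:growth} hold. Then each quiet centre outside $S_{n_0}$ gives a different admissible history. By \eqref{good} and the bound on the density, we can fix a deterministic segment $W_0,\dots,W_{n_0}$ such that, under the original law of the cluster process,
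\begin{equation}\label{many}
\E[\text{number of admissible histories}]\geq\kappa n_*^{1/2}\ .
\end{equation}
By translation invariance, the same is true for each of the $V$ translates of this segment.

\paragraph{Inserting a history.}
In front of an admissible history we place a sequence of jumps which creates its initial state. These \emph{gathering jumps} move the particles of $S_{n_0}$, one at a time and by a fixed rule, along shortest paths in $S_{n_0}$ to $W_{n_0}$. By (A3) there are at most $Cn_0^{11/5}$ of them. We let each gap between them range over $[0,n_0^{-3\gamma}]$, so that they all occur after $t-\tau_{n_0}$. We then add the gathering jumps and the history to the jumps of $\omega$.

By (A2) and (A3), the jumps of $\omega$ never involve a site already changed by the added jumps, and the added jumps find each new site $x$ in the state $\xi_x$. So the result is a possible trajectory of \eqref{gen} on $[0,t]$, and by (A4) it ends with a waking jump.

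The \emph{weight} of a trajectory is the probability of its initial state, times the product of the rates of its jumps, times $\exp(-\int\text{total jump rate})$. This is its density with respect to Lebesgue measure on the jump times. Integrating the weight over all trajectories which end with a waking jump by time $t_0$, including over the time of that jump, gives $\E\mathcal N$.

In the combined trajectory, the jumps of $\omega$ keep their rates. The jumps of the history have at least their rates in the cluster process, and each gathering jump has rate at least $\kappa$. The total rate exceeds that of $\omega$ by at most the rate of the jumps involving the current set $S_n$. During the gathering this rate is at most $Cn_0^{1+7\gamma/5}$, so its integral over that period is at most $1$. By (A1), after integration over the gathering gaps, the weight of the combined trajectory is at least the weight of $\omega$, times the density of the history in the cluster process, times
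\begin{equation}\label{cost}
e^{-2}\big(\kappa n_0^{-3\gamma}\big)^{Cn_0^{11/5}}\geq\exp\big(-(\log V)^{89/100}\big)\ .
\end{equation}
The change of variables from $t$ and the gaps between added jumps to the times of the added jumps has Jacobian one.

\paragraph{No trajectory is obtained twice.}
Let $u_0$ be the time at which $W_{n_0}$ reaches $\lfloor n_0^{1/2}\rfloor$ particles during the gathering. For $u_0\leq u<t$, let $P(u)$ be the most occupied site of the current core, with ties broken by a fixed order on $\Lambda$. During the gathering we take the core to be centred at $W_{n_0}$.

By regularity and (A3), $P(u)$ holds at least $\lfloor n_0^{1/2}\rfloor$ particles, and more than any site outside the core within distance $3$ of the centre. Thus, at each jump time $u\in(u_0,t)$, the site $P(u-)$ is the most occupied site at time $u-$ within distance $2$ of $P(u)$. Similarly, $P(t-)$ is the most occupied site within distance $2$ of either end of the last jump.

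Starting from the combined trajectory alone, we can therefore trace $P$ backwards until its occupation number falls below $\lfloor n_0^{1/2}\rfloor$. This identifies $u_0$ and $W_{n_0}$, and hence the translate. The gathering jumps are the jumps in $S_{n_0}$ after $t-\tau_{n_0}$, up to the first time at which $W_{n_0}$ holds all particles of $S_{n_0}$. From then on the history consists of the jumps involving the current centre, which determine the successive centres. The remaining jumps form $\omega$. So the construction is injective.

\paragraph{Conclusion.}
We sum over the $V$ translates, and integrate over $t\in[t_0/2,t_0]$, over $\omega$ and over the admissible histories. By \eqref{many} and \eqref{cost},
\[
\E\mathcal N\geq\kappa V\exp\Big(\tfrac12(\log V)^{9/10}-(\log V)^{89/100}\Big)\ .
\]
For large $L$ this contradicts \eqref{count}. This proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:mix}. \qed

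\end{document}
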